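\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\car}{\mathbf{1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hf}{\tfrac12}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname*{Res}}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\title[Many-body inverse tunneling]{Many-body inverse tunneling and
  Poisson level statistics for the XY chain in a random field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
  We prove that the many-body levels of the isotropic XY chain in a
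  random field have Poisson statistics on the scale of their
  exponentially small mean spacing. This holds at every strength of
  the disorder, within a single magnetization sector, and at every
  nonzero temperature. In particular, the mean gap ratio tends to
  $2\log2-1$. We also prove that the chain has limited level
  attraction.\\
  The proof uses an alternative for many-body states that resembles
  Klopp's inverse tunneling. Two eigenstates either have different magnetization
  profiles, or they differ by tunneling, which a small change of the
  field at one site undoes.
\end{abstract}
\setcounter{section}{-1}
\maketitle

\section{Introduction}
On $(\C^2)^{\otimes L}$, consider the random XY chain
\begin{equation}
  \label{eq:H}
  H=\frac12\sum_{x=1}^{L-1}
  \left(\sigma^1_x\sigma^1_{x+1}+\sigma^2_x\sigma^2_{x+1}\right)
  +\frac12\sum_{x=1}^LV_x\,(1+\sigma^3_x)
\end{equation}
where
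\begin{itemize}
\item $\sigma^1_x,\sigma^2_x,\sigma^3_x$ are the Pauli matrices at the
  site $x$;
\item the fields $V_x$ are i.i.d., with a compactly supported density
  $\rho$ of bounded variation (for example, uniform on an arbitrary
  interval).
\end{itemize}
Let $E_1<\dots<E_L$ be the eigenvalues of the Anderson model
\begin{equation*}
  (h\psi)(x)=\psi(x+1)+\psi(x-1)+V_x\psi(x),\qquad\psi(0)=\psi(L+1)=0.
\end{equation*}
By the Jordan--Wigner transformation~\cite{LSM}, the levels of $H$ are
\begin{equation*}
  \cE_S=\sum_{j\in S}E_j,\qquad S\subset\{1,\dots,L\},
\end{equation*}
and $|S|$ is the conserved number of up spins. Fix $n=n_L$ such that
$n/L$ has a limit in $(0,1)$, and let $\cS$ be the family of sets of
size $n$. Fix $\beta\in\R$ and give $S\in\cS$ the Gibbs probability
$\mathsf G(S)=Z^{-1}e^{-\beta\cE_S}$. When $\beta=0$, all the levels
of the sector have the same weight.

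The local density of levels at $S$ is
\begin{equation*}
  D(S)=\frac L2\,\#\{S'\in\cS;\ |\cE_{S'}-\cE_S|\leq1/L\}.
\end{equation*}
For typical $S$, it is exponentially large in $L$. The {\it unfolded
  spectrum seen from $S$} is the point measure
\begin{equation*}
  \Xi_S=\sum_{S'\in\cS\setminus\{S\}}\delta_{D(S)(\cE_{S'}-\cE_S)}.
\end{equation*}
Point measures carry the vague topology, and $\Pi$ denotes the Poisson
process of intensity $1$ on $\R$. Our main result is
\begin{Th}
  \label{th:poisson}
  Let $\Phi$ be a bounded measurable function on point measures that
  is almost surely continuous at $\Pi$. Then, as $L\to+\infty$,
  \begin{equation*}
    \sum_{S\in\cS}\mathsf G(S)\,\Phi(\Xi_S)\longrightarrow\E\,\Phi(\Pi)
    \quad\text{in probability}.
  \end{equation*}
\end{Th}
\noindent The left hand side is not averaged over the disorder: the
theorem describes the spectrum of one typical sample. Let $s_-(S)$ and
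$s_+(S)$ be the distances from $\cE_S$ to the previous and the next
level of the sector ($+\infty$ if there is none). For these spacings
we obtain
\begin{Th}
  \label{th:ratio}
  As $L\to+\infty$, in probability,
  \begin{gather*}
    \sup_{x\geq0}\left|\mathsf G\{S;\ D(S)s_+(S)\geq x\}-e^{-x}\right|\to0,\\
    \sum_{S\in\cS}\mathsf G(S)\,
    \frac{\min(s_-(S),s_+(S))}{\max(s_-(S),s_+(S))}\to2\log2-1.
  \end{gather*}
\end{Th}
\noindent The second quantity is the gap ratio of Oganesyan and
Huse~\cite{OH}. Its convergence to $2\log2-1$ is the usual numerical
test for many-body localization. Poisson statistics are also what
Berry and Tabor~\cite{BT} predict for generic integrable systems.

The chain~\eqref{eq:H} is the basic rigorous example of a localized
spin system. Zero-velocity Lieb--Robinson bounds~\cite{HSS} and an
area law~\cite{AS} are known for it; see the review~\cite{ANSS}. For
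the spacings of quadratic Fermi Hamiltonians, Cunden, Maltsev and
Mezzadri~\cite{CMM} found Poisson behavior numerically, and proved
that the global density of levels is Gaussian. We know of no earlier
proof of Poisson many-body statistics for a localized spin chain with
non commuting terms.

For the one-particle levels $E_j$, Poisson statistics go back
to~\cite{Mo,Mi}; see also~\cite{GK,Kl}. They were recently extended to
Bernoulli potentials~\cite{Han} and to band matrices~\cite{FZ}. Those
results concern finitely many eigenvalues at the scale $1/L$. Here,
sums of order $L$ eigenvalues have to be resolved to precision
$e^{-cL}$. For sums of {\it independent} variables, this is the local
random energy model conjecture, proved in~\cite{BCMN,BK}. The $E_j$
are not independent, and the errors made in decoupling them by
localization are much larger than the level spacing.

Finally, we bound the smallest gap in the whole spectrum.
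\begin{Th}
  \label{th:LLA}
  There are a universal $\nu>0$ and a constant $C=C(\rho)$ such that,
  for all $L\geq1$ and $\delta>0$,
  \begin{equation*}
    \P\Big(\min_{S\neq S'}|\cE_S-\cE_{S'}|\leq\delta\Big)
    \leq C\,L^{11}\,3^L\,\delta^\nu,
  \end{equation*}
  the minimum being over subsets of any size.
\end{Th}
\noindent A bound $C^L\delta^\nu$ with $\nu$ independent of $L$ is the
{\it limited level attraction} that Imbrie~\cite{Im} assumes in his
proof of many-body localization. His chain is interacting, and
Theorem~\ref{th:LLA} does not cover it. For~\eqref{eq:H}, the result
known to us was the almost sure simplicity of the spectrum~\cite{AS}.

\section{The setting and the main estimates}
Fix $W$ such that $\operatorname{supp}\rho\subset[-W+1,W-1]$. Let
$\psi_j$ be a real normalized eigenvector of $h$ for $E_j$, and set
\begin{equation*}
  Q(x,y)=\sum_j|\psi_j(x)\psi_j(y)|\leq1,\qquad
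  Q_\ell=\max_{|x-y|\geq\ell}Q(x,y),\qquad Q_L=0.
\end{equation*}
We use three classical facts, valid for every $L$ and every bounded,
compactly supported density.
\begin{description}
\item[(W)] For every site $x$ and Borel set $J$, one has
  $\E\langle\delta_x,\car_J(h)\delta_x\rangle\leq\|\rho\|_\infty|J|$
  (spectral averaging, see~\cite{AW}).
\item[(M)] For every interval $J$, one has $\P(\tr\car_J(h)\geq2)\leq
  C(\|\rho\|_\infty|J|L)^2$ (Minami~\cite{Mi}).
\item[(Loc)] There are $C,\gamma>0$, depending only on $\rho$, such
  that $\E\,Q(x,y)\leq Ce^{-\gamma|x-y|}$ (Kunz--Souillard~\cite{KS},
  see also~\cite{AW}).
\end{description}

\subsection{Minami type estimates for sums of eigenvalues}
For $\mathbf c=(c_j)\in\R^L$, define
\begin{equation*}
  f_{\mathbf c}(V)=\sum_jc_jE_j(V),\qquad
  \Gamma=\sum_jc_j\,\psi_j\psi_j^{T}.
\end{equation*}
The spectrum of $h$ is always simple, so $f_{\mathbf c}$ is real
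analytic on $\R^L$. Writing $\partial_x=\partial/\partial V_x$, one
has
\begin{equation}
  \label{eq:HF}
  \partial_xf_{\mathbf c}=\Gamma_{xx},\qquad
  \|\Gamma\|=\|\mathbf c\|_\infty,\qquad
  \sum_x\|\Gamma\delta_x\|^2=\sum_jc_j^2.
\end{equation}
\begin{Th}
  \label{th:ball}
  There are a universal $\nu>0$ and a constant $C$ such that, for
  $L\geq1$, $\|\mathbf c\|_\infty\geq1$, $e\in\R$ and $\delta>0$,
  \begin{equation*}
    \P(|f_{\mathbf c}-e|\leq\delta)\leq CL^{11}\delta^\nu.
  \end{equation*}
  This holds for any bounded density supported in $[-W,W]$, and $C$
  depends only on $W$ and on the bound on the density.
\end{Th}
\begin{Rem}
  If $\sum_jc_j\neq0$, one can move $f_{\mathbf c}$ by shifting all
  the fields together. Differences of levels in one sector have
  $\sum_jc_j=0$. The same small divisors are the subject of
  conjectures of Fishman, Krivolapov and Soffer~\cite{FKS} on the
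  nonlinear Anderson model. For two eigenvalues, the gradients were
  compared in~\cite{Kl2}. In Theorem~\ref{th:ball}, nothing depends on
  the number of terms.
\end{Rem}
Set $\tau=e^{-\log^2L}$. We call $V$ {\it $k$-transversal} if
$\max_x|\partial_xf_{\mathbf c}(V)|\geq\tau$ whenever, for some
subsets $S_i$ and real numbers $\lambda_i$,
\begin{equation*}
  \mathbf c=\sum_{i=1}^k\lambda_i\car_{S_i},\qquad
  \sum_{i=1}^k|\lambda_i|=1,\qquad\sum_jc_j^2\geq L/k.
\end{equation*}
\begin{Th}
  \label{th:trans}
  For every fixed $k$, the probability that $V$ is $k$-transversal
  tends to $1$ as $L\to+\infty$.
\end{Th}

\subsection{Inverse tunneling for many-body states}
Both theorems rest on an alternative resembling one of Klopp~\cite{Kl}. He showed that two
eigenfunctions of a one-dimensional operator with close eigenvalues
either occupy different regions, or can be recombined into two
quasi-modes that do. This alternative is deterministic. Localization
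lets one apply it on intervals of logarithmic length, and averaging
then gives a Minami type estimate. Our argument has a similar outline.

Take $\mathbf c=\car_S-\car_{S'}$. By~\eqref{eq:HF}, $\nabla
f_{\mathbf c}$ is the difference between the up-spin densities of the
two eigenstates. There are two possibilities.
\begin{enumerate}
\item The densities differ at some site. The field at that site then
  moves one level relative to the other.
\item The densities nearly agree, so that the states differ only
  through the off-diagonal part of $\Gamma$. The model case is
  tunneling: one state contains the orbital
  $(\varphi_-+\varphi_+)/\sqrt2$ and the other contains
  $(\varphi_--\varphi_+)/\sqrt2$, where $\varphi_\pm$ live in distant
  wells.
\end{enumerate}
In the second case, the quasi-modes of~\cite{Kl} are not available.
The orbitals involved may be numerous, and their energies need not be
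close. Instead, we let the field do the recombining. In the model
case, tilting one well turns the two orbitals towards $\varphi_-$ and
$\varphi_+$, and the densities separate. In other words, a second
derivative of $f_{\mathbf c}$ is not small. We prove that this happens
for every $\mathbf c$.

The statement involves a universal nonzero polynomial $\cR$ in $18$
variables, constructed in Lemma~\ref{le:rigid}. Let $d\geq1$ bound its
degree, and define
\begin{equation*}
  g=g(V)=\min\Big(1,\ \min_{j\neq l}|E_j-E_l|,\
  \min_{x\neq y}|V_x-V_y|,\ \min_{I,J}|\cR(V_I,V_J)|\Big).
\end{equation*}
Here, $I$ and $J$ range over the intervals of nine sites such that
$\max I<\min J$. We apply (M) to a covering of the spectrum by
intervals of length $2t$, and the Remez inequality~\cite{BG} to $\cR$.
This gives
\begin{equation}
  \label{eq:g}
  \P(g<t)\leq CL^2t^{1/d},\qquad0<t\leq1,
\end{equation}
where $C$ depends only on $W$ and $\|\rho\|_\infty$.
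\begin{Th}
  \label{th:IT}
  Let $V\in[-W,W]^L$ satisfy $g>0$, and let $\|\mathbf
  c\|_\infty\leq1$ and $1\leq\ell\leq L$. For a site $x$, let $\mathsf
  H$ be the largest of the numbers $|\partial_yf_{\mathbf c}|$ and
  $|\partial_y\partial_{y'}f_{\mathbf c}|$, for $y,y'$ within distance
  $2\ell+30$ of $x$. Then, for some $C=C(W)$,
  \begin{equation*}
    \|\Gamma\delta_x\|\leq CL^3g^{-18}(\mathsf H+Q_\ell).
  \end{equation*}
\end{Th}

\section{Inverse tunneling estimates}
This section is deterministic. We fix $V$ and $\mathbf c$ as in
Theorem~\ref{th:IT} and write $f=f_{\mathbf c}$. Constants depend only
on $W$.

\subsection{Identities for products of solutions}
Let $p_x(z)$ and $q_x(z)$ solve
$\varphi_{x+1}+\varphi_{x-1}=(z-V_x)\varphi_x$ for $1\leq x\leq L$,
with $p_0=q_{L+1}=0$ and $p_1=q_L=1$. Set $P(z)=\det(z-h)$ and
$G=(z-h)^{-1}$. Then
\begin{equation}
  \label{eq:wronskian}
  P=p_{x+1}q_x-p_xq_{x+1},\qquad G_{xy}=p_xq_y/P\quad(x\leq y).
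\end{equation}
For a polynomial $R$, put
\begin{equation*}
  \langle R\rangle=\sum_jc_j\Res_{z=E_j}\frac{R(z)}{P(z)^2}.
\end{equation*}
Since $\partial_yG_{xx}=G_{xy}^2$, for $x\leq y$ one has
\begin{equation}
  \label{eq:res}
  \Gamma_{xy}=\langle p_xq_yP\rangle,\qquad
  \partial_x\partial_yf=\langle p_x^2q_y^2\rangle.
\end{equation}
Expanding $G$ in eigenvectors also gives
\begin{equation}
  \label{eq:decay}
  \Big|\sum_jc_j\Res_{z=E_j}G_{xy}G_{x'y'}\Big|
  \leq2g^{-1}Q(x,y)\,Q(x',y').
\end{equation}

For a function on the integers or on the half-integers, write
\begin{equation*}
  \Sigma\varphi(x)=\varphi(x+\hf)+\varphi(x-\hf),\qquad
  \Delta\varphi(x)=\varphi(x+\hf)-\varphi(x-\hf).
\end{equation*}
Let $A(x)=p_x^2$ and $B(x+\hf)=p_xp_{x+1}$, and define $A',B'$ from
$q$ in the same way. At the sites $1,\dots,L$, both pairs satisfy the
classical relations
\begin{equation}
  \label{eq:AB}
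  (z-V)A=\Sigma B,\qquad(z-V)\Delta B=\Sigma\Delta A.
\end{equation}
Define four arrays in the variables $(x,y)$ by
\begin{gather*}
  \chi=\langle A(x)A'(y)\rangle,\qquad a=\langle B(x)A'(y)\rangle,\\
  b=\langle A(x)B'(y)\rangle,\qquad\theta=\langle B(x)B'(y)\rangle.
\end{gather*}
Let $u(x,y)=V_x-V_y=(z-V_y)-(z-V_x)$. By~\eqref{eq:AB}, at every
$(x,y)\in\{1,\dots,L\}^2$,
\begin{align}
  \label{eq:1} u\chi&=\Sigma_yb-\Sigma_xa,\\
  \label{eq:2} u\Delta_xa&=\Delta_x\Sigma_y\theta-\Sigma_x\Delta_x\chi,\\
  \label{eq:3} u\Delta_yb&=\Sigma_y\Delta_y\chi-\Sigma_x\Delta_y\theta,\\
  \label{eq:4} u\Delta_x\Delta_y\theta&=
  \Delta_x\Delta_y(\Sigma_ya-\Sigma_xb).
\end{align}
For $1\leq x\leq y\leq L$, $\chi$ is the Hessian of $f$. Moreover,
$\chi(0,\cdot)=\chi(\cdot,L+1)=0$. By~\eqref{eq:wronskian}
and~\eqref{eq:res},
\begin{equation}
  \label{eq:bond}
  \theta(x+\hf,x+\hf)=\Gamma_{x,x+1}+\chi(x,x+1).
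\end{equation}
We regard $\chi$ as known and solve for $U=(a,b,\theta)$.

The {\it cell} $(x,y)$ is the closed unit square centered at $(x,y)$.
The array $a$ lives at the midpoints of its vertical sides, $b$ at the
midpoints of its horizontal sides, and $\theta$ at its corners. A side
includes its two endpoints.
\begin{Le}
  \label{le:cell}
  If $u(x,y)\neq0$, equations~\eqref{eq:1}--\eqref{eq:3} determine $U$
  on the cell $(x,y)$ from its values on two adjacent sides and from
  the values of $\chi$ that occur in them. If $g\leq|u|\leq2W$, the
  result is at most $C/g$ times the largest of these data.
\end{Le}
\begin{proof}
  There are three unknowns $a_*,b_*,\theta_*$. Up to sign, they enter
  the three equations through $a_*-b_*$, $ua_*-\theta_*$ and
  $ub_*+\theta_*$. The determinant is $\pm2u$.
\end{proof}

\subsection{A rigidity result}
Iterating Lemma~\ref{le:cell} from the ends of the chain would lose a
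factor exponential in $L$, which is too much for
Theorem~\ref{th:poisson}. However, \eqref{eq:4} makes the system
overdetermined, and this lets us solve it locally. For $i=0,1,2$, let
$K_i=\{1+i,\dots,9-i\}^2$.
\begin{Le}
  \label{le:rigid}
  There is a nonzero polynomial $\cR$ on $\R^9\times\R^9$ with the
  following property. Let $v,v'\in[-W,W]^9$ and $u(x,y)=v_x-v'_y$.
  Suppose that $U$ and $\chi$ satisfy~\eqref{eq:1}--\eqref{eq:3} on
  $K_0$ and~\eqref{eq:4} on $K_1$. Then there are numbers
  $a_0,\theta_0$ such that, on the cells of $K_0$,
  \begin{equation*}
    |\cR(v,v')|\,\max(|a-a_0|,|b-a_0|,|\theta-\theta_0|)\leq C\max|\chi|.
  \end{equation*}
  The last maximum is over the values that occur in the equations.
\end{Le}
\begin{proof}
  The constant arrays $a=b=a_0$, $\theta=\theta_0$ solve the system
  with $\chi=0$. Subtracting them, we normalize $U$ by
  $a(\frac{11}2,5)=\theta(\frac{11}2,\frac{11}2)=0$. It suffices to
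  find one $(v,v')\in\R^{18}$ for which the normalized system with
  $\chi=0$ has only the zero solution. Some maximal minor of the
  system is then a nonzero polynomial $\cR$, and Cramer's rule gives
  the estimate.

  So let $\chi=0$. We first record two conditions on $(v,v')$. Each
  says that a matrix with rational entries in $(v,v')$ has full column
  rank. It therefore holds generically as soon as it holds in one
  example.

  \smallskip\noindent{\it Condition 1. For $i=1,2$, the only
    normalized solution of~\eqref{eq:1}--\eqref{eq:3} and
    $\Delta_x\Delta_y\theta=0$ on $K_i$ is zero.}

  For such a solution, $\Delta_x\theta=m_x$ depends only on $x$, and
  $\Delta_y\theta=m'_y$ only on $y$. Equations~\eqref{eq:2}
  and~\eqref{eq:3} read $\Delta_xa=2m/u$ and $\Delta_yb=-2m'/u$.
  Applying $\Delta_x\Delta_y$ to~\eqref{eq:1}, at the interior corners
  we get
  \begin{equation}
    \label{eq:core}
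    \Sigma_x\Delta_y(m/u)+\Sigma_y\Delta_x(m'/u)=0.
  \end{equation}
  Take $u(x,y)=w_x+w_y$ with $(w_2,\dots,w_8)=(1,1,2,1,2,3,1)$. For
  $x\in\{4,5\}$, one has $w_{x-1}=w_{x+1}$. Adding~\eqref{eq:core} at
  $x-\hf$ and at $x+\hf$ therefore cancels $m'$ and leaves
  \begin{equation*}
    (m_{x-1}+m_{x+1})\,\Delta_y(1/u)(x+1,\cdot)
    +2m_x\,\Delta_y(1/u)(x,\cdot)=0.
  \end{equation*}
  When $w_y$ steps from $1$ to $2$, the values of $-\Delta_y(1/u)$ for
  $w_x=1,2$ are $(\frac16,\frac1{12})$. When it steps from $2$ to $3$,
  they are $(\frac1{12},\frac1{20})$. These vectors are independent,
  so $m_3=\dots=m_6=0$. By symmetry, $m'_3=\dots=m'_6=0$.
  Equation~\eqref{eq:core} along $y=\frac72$ and along $x=\frac72$
  then gives $m=m'=0$. Thus $\theta$ is constant, $a$ depends only on
  $y$, and $b$ only on $x$. By~\eqref{eq:1} and the normalization,
  $U=0$.

  \smallskip Next, consider a row of cells on whose lower sides $U$
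  vanishes. Write $\theta$ for the values at the upper corners, and
  $u_x$ for the value of $u$ in column $x$.
  Equations~\eqref{eq:1}--\eqref{eq:3} give $\Delta\theta=u\Delta a$
  and $\Sigma\theta=-u\Sigma a$. Hence $\theta(x\pm\hf)=-u_x\,
  a(x\mp\hf)$, and
  \begin{equation}
    \label{eq:row}
    u_x\,a(x-\hf)=u_{x+1}\,a(x+\tfrac32).
  \end{equation}

  \noindent{\it Condition 2. Suppose that, on the columns $3,\dots,6$,
    $\tilde a$ solves~\eqref{eq:row} with $u(\cdot,8)$, $\hat a$
    solves it with $u(\cdot,9)$, and $\Delta\hat
    a=u(\cdot,8)^2\Delta\tilde a$. Then $\hat a=\tilde a=0$.}

  Take $u(\cdot,8)=u(\cdot,9)=(1,2,1,2)$ on these columns. A solution
  of~\eqref{eq:row} is then of the form
  $(\alpha,\alpha',\alpha/2,2\alpha',\alpha/4)$, with differences
  \begin{equation*}
    \alpha'-\alpha,\quad\alpha/2-\alpha',\quad
    2\alpha'-\alpha/2,\quad\alpha/4-2\alpha'.
  \end{equation*}
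  The first and third differences of $\hat a$ and $\tilde a$ agree, so
  $\hat a=\tilde a$. The second and fourth must then vanish, so
  $\alpha=\alpha'=0$.

  \smallskip The system is invariant under the reflections of $x$ and
  of $y$, and under the exchange $x\leftrightarrow y$,
  $a\leftrightarrow b$, $u\to-u$. Hence Condition 2 has an analogue
  for each side of the square. Fix $(v,v')$ such that $u$ does not
  vanish and all these conditions hold. We claim that $(sv,sv')$ has
  the required property for some large $s$.

  Assume not. After replacing $\theta$ by $s\theta$, we have for each
  large $s$ a normalized array $U_s$, of supremum norm $1$, that
  solves~\eqref{eq:1}--\eqref{eq:3} on $K_0$ and
  \begin{equation}
    \label{eq:4s}
    s^2u\,\Delta_x\Delta_y\theta=\Delta_x\Delta_y(\Sigma_ya-\Sigma_xb)
    \quad\text{on }K_1.
  \end{equation}
  By Condition 1, $U_s=O(s^{-2})$ on the cells of $K_1$. On $K_2$, the
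  right hand side of~\eqref{eq:4s} involves only those cells. So, by
  Condition 1 again, $U_s=O(s^{-4})$ on the cells of $K_2$.

  Along a subsequence, $U_s\to\hat U$ on $K_0$ and $s^2U_s\to\tilde U$
  on $K_1$. Here $\hat U$ has norm $1$ and vanishes on $K_1$, while
  $\tilde U$ vanishes on $K_2$. Hence $\hat a(\cdot,9)$ and $\tilde
  a(\cdot,8)$ solve~\eqref{eq:row} on the columns $3,\dots,6$. For
  these columns, \eqref{eq:4s} and~\eqref{eq:2} at $(x,8)$ yield
  \begin{equation*}
    \Delta_x\hat a(x,9)=u(x,8)\,\Delta_x\tilde\theta(x,\tfrac{17}2)
    =u(x,8)^2\,\Delta_x\tilde a(x,8).
  \end{equation*}
  By Condition 2, $\hat a$ vanishes on the four cells $(x,9)$, and
  then so does $\hat U$. The same holds on the other three sides of
  the square. Lemma~\ref{le:cell} now shows, one cell after another,
  that $\hat U$ vanishes on the whole outer layer. This contradicts
  $\|\hat U\|=1$ and proves Lemma~\ref{le:rigid}.
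\end{proof}

\subsection{Undoing the tunneling}
We now show that the second derivatives of $f$ control the entries of
$\Gamma$ next to the diagonal.
\begin{Pro}
  \label{pro:bond}
  Let $\mathsf H'$ be the largest second derivative of $f$, in
  modulus, with both indices within distance $\ell+30$ of $x_0$. Then
  \begin{equation*}
    |\Gamma_{x_0,x_0+1}|\leq Cg^{-17}(\ell\,\mathsf H'+Q_\ell).
  \end{equation*}
\end{Pro}
\begin{proof}
  We bound $U$ on the cells $(x,y)$ with $x\leq x_0<y$ and
  $y-x\leq17$.

  Suppose first that $y-x=17$. Choose intervals $I\ni x$ and $J\ni y$
  of nine sites in $\{1,\dots,L\}$; then $\max I<\min J$. By
  Lemma~\ref{le:rigid}, on $I\times J$ the array $U$ is within
  $C\mathsf H'/g$ of constants $(a_0,\theta_0)$. Shift $I$ to the left
  one site at a time, until it contains the site $1$ or has moved
  $\ell$ times. Successive squares overlap, so each step changes the
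  constants by at most $C\mathsf H'/g$.

  If the last interval contains $1$, we use
  $a(\hf,\cdot)=\theta(\hf,\cdot)=0$. Otherwise, let $x'$ be its left
  endpoint and $y'=\min J$. The values $a(x'+\hf,y')$ and
  $\theta(x'+\hf,y'+\hf)$ are sums of the form~\eqref{eq:decay}, so
  they are at most $2Q_\ell/g$. In both cases, we get $|U|\leq
  Cg^{-1}(\ell\mathsf H'+Q_\ell)$ on the cell $(x,y)$.

  Now let $y-x$ decrease from $16$ to $1$. The left side of the cell
  $(x,y)$ belongs to the cell $(x-1,y)$, unless $x=1$, in which case
  $U$ vanishes on it. The upper side belongs to the cell $(x,y+1)$,
  unless $y=L$, in which case $U$ vanishes on it. By
  Lemma~\ref{le:cell}, each of these sixteen steps costs a factor
  $C/g$. The corner $(x_0+\hf,x_0+\hf)$ belongs to the cell
  $(x_0,x_0+1)$, and we conclude by~\eqref{eq:bond}.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{th:IT}}
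Define $Y_{yy'}=\operatorname{sgn}(y'-y)\Gamma_{yy'}$ and $T=[h,Y]$.
This is the commutator that generates the Toda hierarchy
(see~\cite{Te}). Since $[h,\Gamma]=0$, a direct computation shows that
$T$ is symmetric and tridiagonal, with
\begin{equation*}
  T_{yy}=2(\Gamma_{y-1,y}-\Gamma_{y,y+1}),\qquad
  T_{y,y+1}=\Gamma_{yy}-\Gamma_{y+1,y+1}.
\end{equation*}
Entries with an index outside the chain are zero. As $Y$ is real and
antisymmetric, $\langle\psi_j,Y\psi_j\rangle=0$. For $j\neq l$, one
has $\langle\psi_j,Y\psi_l\rangle=\langle\psi_j,T\psi_l\rangle
/(E_j-E_l)$. Expanding $Y$ in eigenvectors, for $x'\neq x$ we obtain
\begin{equation*}
  |\Gamma_{xx'}|=|Y_{xx'}|\leq
  g^{-1}\sum_{y,y'}Q(x,y)\,|T_{yy'}|\,Q(y',x').
\end{equation*}
The terms with $|y-x|\geq\ell$ contribute at most $CLQ_\ell/g$. For
the others, \eqref{eq:HF} and Proposition~\ref{pro:bond} give
$|T_{yy'}|\leq Cg^{-17}(L\mathsf H+Q_\ell)$. Also,
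$|\Gamma_{xx}|\leq\mathsf H$. So every entry of $\Gamma\delta_x$ is at
most $CL^2g^{-18}(\mathsf H+Q_\ell)$, and the theorem follows.\qed

\section{The proofs of Theorems~\ref{th:ball}, \ref{th:LLA}
  and~\ref{th:trans}}
On the complex polydisc of radius $g(V)/4$ around $V$, each $E_j$ is
holomorphic and moves by at most $g(V)/4$. For $\|\mathbf
c\|_\infty\leq1$, Cauchy's estimates give
\begin{equation}
  \label{eq:cauchy}
  |\partial^\alpha f_{\mathbf c}(V')|\leq CL\,g(V)^{1-|\alpha|}
  \quad\text{if }\|V'-V\|_\infty\leq g(V)/8,\ |\alpha|\in\{2,3\}.
\end{equation}
We combine this with the elementary volume bound of
Lemma~\ref{le:volume}.

\begin{proof}[Proof of Theorem~\ref{th:ball}]
  We may assume that $\|\mathbf c\|_\infty=1$ and $\delta<1$. Set
  $\lambda=\delta^{1/3}$, $t=\delta^{1/120}$ and $\nu=1/(120d)$.
  By~\eqref{eq:HF}, $\|\Gamma\delta_x\|\geq L^{-1/2}$ for some $x$.
  Apply Theorem~\ref{th:IT} with $\ell=L$. On $\{g\geq t\}$, some
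  first or second derivative of $f_{\mathbf c}$ has modulus at least
  $\mu=L^{-4}t^{18}/C$. If $\lambda\geq\mu$, the claimed bound is
  trivial, so assume $\lambda<\mu$.

  On $\{g\geq t,\ |f_{\mathbf c}-e|\leq\delta\}$, one of the following
  cases occurs.
  \begin{enumerate}
  \item $|\partial_xf_{\mathbf c}|\geq\lambda$ for some $x$. Apply
    Lemma~\ref{le:volume} to $f_{\mathbf c}-e$ as a function of $V_x$,
    with $K=1/\lambda$ and $\varrho=\lambda t/(CL)$. Summing over $x$,
    this case has probability at most $CL^2\delta/(\lambda^2t)$.
  \item $|\partial_xf_{\mathbf c}|\leq\lambda$ and
    $|\partial_x\partial_yf_{\mathbf c}|\geq\mu$ for some $x,y$. Apply
    the lemma to $\partial_xf_{\mathbf c}$ as a function of $V_y$,
    with $K=1/\mu$ and $\varrho=\mu t^2/(CL)$. This case has
    probability at most $CL^3\lambda/(\mu t)^2$.
  \end{enumerate}
  Together with~\eqref{eq:g}, the total is at most
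  $CL^{11}(\delta^{1/3}t^{-38}+t^{1/d})\leq CL^{11}\delta^\nu$.
\end{proof}
\noindent Theorem~\ref{th:LLA} follows by summing over the nonzero
$\mathbf c\in\{-1,0,1\}^L$.

\begin{proof}[Proof of Theorem~\ref{th:trans}]
  Let $\Omega$ be the event that $g\geq L^{-3d}$ and that $Q(x,y)\leq
  L^3e^{-\gamma|x-y|}$ for all $x,y$. By~\eqref{eq:g} and (Loc),
  $\P(\Omega)\to1$. Put $N=54d+4$. Choose $\ell\geq30$, of order $\log
  L$, such that $Q_\ell\leq L^{-2N}$ on $\Omega$.

  Fix $\mathbf c$ with $\|\mathbf c\|_\infty\leq1$ and
  $\sum_jc_j^2\geq L/(2k)$. We claim that, for some $c>0$ independent
  of $\mathbf c$ and for $L$ large,
  \begin{equation}
    \label{eq:super}
    \P\big(\Omega,\ \|\nabla f_{\mathbf c}\|_\infty\leq2\tau\big)
    \leq e^{-cL\log L}.
  \end{equation}
  By~\eqref{eq:HF}, at least $L/(4k)$ sites satisfy
  $\|\Gamma\delta_x\|^2\geq1/(4k)$. Among them, select $r=\lceil
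  L/(28k\ell)\rceil$ sites at mutual distances at least $7\ell$. On
  the event in~\eqref{eq:super}, Theorem~\ref{th:IT} provides sites
  $x_i,y_i$ within $3\ell$ of the $i$-th one such that
  $|\partial_{x_i}\partial_{y_i}f_{\mathbf c}|\geq L^{-N}$. For $i\neq
  l$, \eqref{eq:decay} gives $|\partial_{x_i}\partial_{y_l}f_{\mathbf
    c}|\leq L^{-N-2}$.

  So the Jacobian of $(V_{y_l})_l\mapsto(\partial_{x_i}f_{\mathbf
    c})_i$ is diagonally dominant, and its inverse has norm at most
  $K=2L^N$. By~\eqref{eq:cauchy}, Lemma~\ref{le:volume} applies with
  $\varrho=L^{-2N-3}$. There are at most $L^{2r}$ choices of
  $(x_i,y_i)_i$. The probability in~\eqref{eq:super} is thus at most
  $(CL^{3N+5}\tau)^r$, which proves the claim.

  Now let $(\lambda_i)$ range over a $\tau$-net of the unit
  $\ell^1$-sphere of $\R^k$, and let the $S_i$ range over all subsets.
  This gives at most $2^{kL}(C/\tau)^k$ vectors $\mathbf c$. If $V$ is
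  not $k$-transversal, then by~\eqref{eq:HF} one of them has
  $\sum_jc_j^2\geq L/(2k)$ and $\|\nabla f_{\mathbf
    c}\|_\infty\leq2\tau$. Summing~\eqref{eq:super} completes the
  proof.
\end{proof}

\section{The proofs of Theorems~\ref{th:poisson} and~\ref{th:ratio}}
We compute factorial moments. Sorting tuples of configurations by
their linear relations comes from the work on the local random energy
model~\cite{BCMN,BK}. Theorems~\ref{th:ball} and~\ref{th:trans} take
the place of the independence used there. We use the scales
\begin{equation*}
  \eta=e^{-\log^4L},\qquad\zeta=\eta\,e^{-\log^3L},
\end{equation*}
and we write $\cL$ for any quantity bounded by $e^{C\log^2L}$.

\subsection{Reduction to a small random perturbation}
\label{sec:reduction}
Write $V=V^0+\eta\xi$. Here $V^0$ has the original law, and the
$\xi_x$ are i.i.d., independent of $V^0$, with a smooth density
$\phi_0$ compactly supported in $(-1,1)$. Since $\rho$ has bounded
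variation, the laws of $V$ and $V^0$ differ by $O(L\eta)$ in total
variation. It therefore suffices to prove the theorems for $V$. Note
that
\begin{equation}
  \label{eq:move}
  |\cE_S(V)-\cE_S(V^0)|\leq L\eta.
\end{equation}

Let $\pi_j=(1+e^{\beta E_j(V^0)-\mu})^{-1}$, with $\mu$ chosen so that
$\sum_j\pi_j=n$. For $L$ large, $\kappa\leq\pi_j\leq1-\kappa$ with a
fixed $\kappa>0$. Let $\mathsf B$ be the law of the random set that
contains each $j$ independently with probability $\pi_j$. On $\cS$,
one has $\mathsf B(S)=\varpi(\cE_S(V^0))$, where $\varpi(e)$ is a
multiple of $\exp(-\beta e)$.

Let $(n,m)$ be the mean of $(|S|,\cE_S(V^0))$ under $\mathsf B$. Let
$\mathcal N(e)$ be the value at $(n,e)$ of the Gaussian density with
the same mean and covariance. In the appendix, we prove the following
local limit theorem.
\begin{Le}
  \label{le:LLT}
  The eigenvalues of the covariance matrix are of order $L$, and
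  $\mathsf B(\cS)=(1+o(1))\int\mathcal N$. There is a set $\mathcal
  V_L$ of potentials with $\P(V^0\notin\mathcal V_L)\leq e^{-c\sqrt
    L}$ and the following property. For fixed $M$, uniformly in $V^0$,
  in $V\in\mathcal V_L$ with $\|V-V^0\|_\infty\leq\eta$, in $|e-m|\leq
  M\sqrt L$ and in $\zeta\leq\omega\leq1/L$, one has
  \begin{equation}
    \label{eq:LLT}
    \#\{S\in\cS;\ |\cE_S(V)-e|\leq\omega\}
    =(1+o(1))\,2\omega\,\mathcal N(e)/\varpi(e).
  \end{equation}
\end{Le}

Put $c_1=-\log(1-\kappa)$. Let $\mathcal Z$ be the event that
\begin{equation*}
  |\cE_S(V)-\cE_{S'}(V)|>e^{-c_1L/2}\quad\text{whenever}\quad
  1\leq|S\triangle S'|\leq\varepsilon_0L.
\end{equation*}
Apply Theorem~\ref{th:ball} to the law of $V$, and sum over the
vectors $\mathbf c\in\{-1,0,1\}^L$ involved. For $\varepsilon_0>0$
small enough, this gives $\P(\mathcal Z^c)\leq e^{-2c_2L}$ for some
$c_2>0$ and $L$ large.

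By~\eqref{eq:g}, Theorem~\ref{th:trans} and Markov's inequality, there
is a sequence $k_L\to+\infty$ such that, with probability tending to
$1$,
\begin{itemize}
\item[(a)] $g(V^0)\geq L^{-3d}$, $V^0\in\mathcal V_L$, and $V^0$ is
  $k_L$-transversal;
\item[(b)] $\P(V\notin\mathcal V_L\,|\,V^0)\leq\eta^{1/2}$ and
  $\P(\mathcal Z^c\,|\,V^0)\leq e^{-c_2L}$.
\end{itemize}
Sample $S_1,S_2$ independently from $\mathsf G$. By~\eqref{eq:move},
we may sample them from $\mathsf B(\cdot\,|\,\cS)$ instead, at a cost
$O(L\eta)$ in total variation. They are then independent of $\xi$.
Consider the conditions
\begin{itemize}
\item[(c)] $e_i:=\cE_{S_i}(V^0)$ satisfies $|e_i-m|\leq M\sqrt L$ for
  $i=1,2$;
\item[(d)] the pair $(\car_{S_1}(j),\car_{S_2}(j))$ takes each of its
  four values for at least $\kappa^2L/2$ indices $j$.
\end{itemize}
Summing~\eqref{eq:LLT} at $V^0$ over intervals of length $2/L$ shows
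that (c) has probability arbitrarily close to $1$ for $M$ and $L$
large. By Hoeffding's inequality and $\mathsf B(\cS)\geq c/\sqrt L$,
the probability of (d) tends to $1$. We prove
\begin{Pro}
  \label{pro:two}
  Fix $M$, and for each large $L$ fix $(V^0,S_1,S_2)$ satisfying {\rm
    (a)--(d)}. Under the law of $\xi$, the pair
  $(\Xi_{S_1},\Xi_{S_2})$ converges in distribution to two independent
  copies of $\Pi$.
\end{Pro}
\noindent The sequence being arbitrary, the convergence is uniform
over such triples. Letting $M\to+\infty$, it also holds without
conditioning. Hence the first and second moments of $\sum_S\mathsf
G(S)\Phi(\Xi_S)$ tend to $\E\Phi(\Pi)$ and $(\E\Phi(\Pi))^2$. This
proves Theorem~\ref{th:poisson}.

The levels are almost surely simple by Theorem~\ref{th:LLA}. The
distances from $0$ to the nearest points of $\Pi$ on each side are
independent standard exponential variables, and they are almost surely
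continuous functionals. The ratio of the smaller to the larger has
density $2(1+r)^{-2}$ on $[0,1]$, hence mean $2\log2-1$. This gives
Theorem~\ref{th:ratio}; the uniformity in $x$ follows from
monotonicity.

\subsection{Tuples of configurations}
From now on, $\P$ and $\E$ refer to $\xi$ alone. For $i=1,2$, put
$D_i=\mathcal N(e_i)/\varpi(e_i)$. By (b) and~\eqref{eq:LLT},
$D(S_i)/D_i\to1$ in probability, so we may unfold with $D_i$. Since
$\mathcal N(e_i)$ is of order $1/L$ and $\varpi(e_i)\leq e^{-c_1L}$,
\begin{equation}
  \label{eq:D}
  D_i\geq c\,e^{c_1L}/L.
\end{equation}
By~\eqref{eq:move}, every $S\in\cS$ with
$|\cE_S(V)-\cE_{S_i}(V)|\leq\zeta$ lies in the non random set
$\mathcal C_i=\{S\in\cS;\ |\cE_S(V^0)-e_i|\leq3L\eta\}$. One has
\begin{equation}
  \label{eq:cand}
  \#\mathcal C_i\leq CL\eta D_i,\qquad
  \mathsf B(S)\geq c/(LD_i)\quad\text{for }S\in\mathcal C_i.
\end{equation}

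Fix $k\geq3$ and a map $\iota:\{1,\dots,k\}\to\{1,2\}$ with
$\iota(1)=1$ and $\iota(2)=2$. We call its two fibers {\it groups}. We
consider tuples $(S_1,\dots,S_k)$ with $S_i\in\mathcal C_{\iota(i)}$
for $i\geq3$, and we set
\begin{equation*}
  F_i=\cE_{S_i}(V)-\cE_{S_{\iota(i)}}(V).
\end{equation*}
Fix $0<\varepsilon\leq\min(\varepsilon_0/2,\kappa^k)$. Let
$\{1,2\}\subset I\subset\{1,\dots,k\}$ and $I'=I\setminus\{1,2\}$. For
the sub-tuple $(S_i)_{i\in I}$, we use the following terms.
\begin{itemize}
\item The {\it pattern} of an index $j$ is $(\car_{S_i}(j))_{i\in I}$.
  A pattern is {\it frequent} if it occurs for at least
  $2^{-|I|}\varepsilon L$ indices.
\item A vector $\lambda\in\R^I$ is {\it balanced} if its sum over each
  group is zero.
\item The sub-tuple is {\it full} if all the patterns are frequent. It
  is {\it free} if no nonzero balanced vector is orthogonal to all the
  frequent patterns.
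\end{itemize}
Full sub-tuples are free, and $(S_1,S_2)$ is full by (d). If the sets
$(S_i)_{i\in I'}$ are sampled independently from $\mathsf B$, each
pattern occurs on average at least $\kappa^kL/2$ times. Hoeffding's
inequality and~\eqref{eq:cand} therefore give
\begin{equation}
  \label{eq:nonfull}
  \#\{\text{non full sub-tuples indexed by }I\}
  \leq e^{-cL}\prod_{i\in I'}D_{\iota(i)}.
\end{equation}
\begin{Le}
  \label{le:density}
  Let $(S_i)_{i\in I}$ be free and $r=|I'|\geq1$. Then $F=(F_i)_{i\in
    I'}$ has a density bounded by $\cL\eta^{-r}$, whose gradient is
  bounded by $\cL\eta^{-r-1}$.
\end{Le}
\begin{proof}
  Let $\lambda$ be balanced with $\sum|\lambda_i|=1$, and let $\mathbf
  c=\sum\lambda_i\car_{S_i}$. Then $f_{\mathbf c}=\sum_{i\in
    I'}\lambda_iF_i$. There are finitely many possible sets of
  frequent patterns. So, by freeness and compactness, the scalar
  product of $\lambda$ with some frequent pattern has modulus at least
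  $c(k)>0$. Thus $\sum_jc_j^2\geq L/k_L$ for $L$ large. By (a), the
  $r\times L$ Jacobian of $F$ with respect to $V$ has least singular
  value at least $\tau$ at $V^0$.

  The entries of this Jacobian are bounded by $1$. By the
  Cauchy--Binet formula, some $r\times r$ submatrix has an inverse of
  norm at most $\cL$. By~\eqref{eq:cauchy}, this submatrix varies by
  at most $L^C\eta$ as $\xi$ ranges over $[-1,1]^L$. Freeze the other
  coordinates of $\xi$. Then $F/\eta$ is a diffeomorphism of
  $(-1,1)^r$ onto its image, and its inverse has first and second
  derivatives bounded by $\cL$. Since $\phi_0$ is smooth and compactly
  supported in $(-1,1)$, the change of variables formula gives the two
  bounds for the conditional density. Averaging over the frozen
  coordinates preserves them.
\end{proof}
\begin{Le}
  \label{le:comb}
  Suppose that the sub-tuple indexed by $I$ is free, and that the one
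  indexed by $I\cup\{i\}$ is not. Then, except for at most
  $\varepsilon L$ indices $j$, $\car_{S_i}(j)$ is a function of the
  pattern of $j$ on $I$. If the sub-tuple on $I$ is full, then
  $|S_i\triangle S_l|\leq\varepsilon L$ for some $l\in I$ in the group
  of $i$.
\end{Le}
\begin{proof}
  Let $\lambda\neq0$ be balanced and orthogonal to the frequent
  patterns on $I\cup\{i\}$. Every frequent pattern on $I$ has a
  frequent extension, so freeness on $I$ forces $\lambda_i\neq0$.
  Normalize $\lambda_i=-1$. Then
  \begin{equation*}
    \car_{S_i}(j)=\sum_{l\in I}\lambda_l\car_{S_l}(j)
  \end{equation*}
  whenever the pattern of $j$ on $I\cup\{i\}$ is frequent. This
  excludes at most $\varepsilon L$ indices. If the sub-tuple on $I$ is
  full, this linear form takes only the values $0$ and $1$ on
  $\{0,1\}^I$. It is then zero or a single coordinate. As $\lambda$ is
  balanced, it is a coordinate in the group of $i$.
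\end{proof}

\subsection{The proof of Proposition~\ref{pro:two}}
Fix bounded intervals $J_3,\dots,J_k$. Call a tuple, or a sub-tuple,
{\it admissible} if its sets are distinct within each group and
$D_{\iota(i)}F_i\in J_i$ for each of its indices $i\geq3$. Let $X$ be
the number of admissible tuples. The numbers $\E X$ are the mixed
factorial moments of the two processes. By the method of moments, it
suffices to prove that
\begin{equation}
  \label{eq:goal}
  \E X\to\prod_{i=3}^k|J_i|.
\end{equation}

\noindent{\it Full tuples.} Their sets are automatically distinct. Let
$r=k-2$ and $\mathcal J=\prod_{i\geq3}D_{\iota(i)}^{-1}J_i$.
By~\eqref{eq:D}, $\mathcal J\subset[-\zeta,\zeta]^r$.
Lemma~\ref{le:density} and~\eqref{eq:cand} give
\begin{equation*}
  \sum_{\text{full}}\P(F\in\mathcal J)
  =\frac{|\mathcal J|}{(2\zeta)^r}
  \sum_{\text{full}}\P(F\in[-\zeta,\zeta]^r)+O(\cL\zeta/\eta),
\end{equation*}
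and $\cL\zeta/\eta\to0$. By~\eqref{eq:nonfull}, extending the sum on
the right to all tuples costs $O(\zeta^{-r}e^{-cL})=o(1)$. The
extended sum equals
\begin{equation*}
  \E\prod_{i=3}^k\#\{S\in\cS;\
  |\cE_S(V)-\cE_{S_{\iota(i)}}(V)|\leq\zeta\}.
\end{equation*}
If $V\in\mathcal V_L$, each factor is $(1+o(1))2\zeta D_{\iota(i)}$
by~\eqref{eq:LLT}. By (b) and~\eqref{eq:cand}, the event
$V\notin\mathcal V_L$ contributes at most
$\eta^{1/2}(CL\eta/\zeta)^r=o(1)$ after normalization. So the
contribution of the full tuples tends to $\prod|J_i|$.

\smallskip\noindent{\it Non full tuples on $\mathcal Z$.} By
Lemma~\ref{le:density}, \eqref{eq:cand} and~\eqref{eq:nonfull}, for
every $I$,
\begin{align}
  \label{eq:free}
  \E\,\#\{\text{admissible free sub-tuples on }I\}&\leq\cL,\\
  \label{eq:freenonfull}
  \E\,\#\{\text{admissible free non full sub-tuples on }I\}
  &\leq\cL\eta^{-k}e^{-cL}.
\end{align}
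On $\mathcal Z$, by~\eqref{eq:D}, two distinct sets whose levels are
both within $C/D_1$ of that of $S_1$ differ in more than
$\varepsilon_0L\geq2\varepsilon L$ indices. The same holds for $S_2$.

Take an admissible non full tuple, and a maximal $I$ on which it is
free. The sub-tuple on $I$ is not full. This is clear if
$I=\{1,\dots,k\}$; otherwise, it follows from the last assertion of
Lemma~\ref{le:comb} and the separation just noted. By the first
assertion of that lemma, each $S_i$ with $i\notin I$ is within
$\varepsilon L$ of one of at most $2^{2^k}$ sets determined by the
sub-tuple. By the separation, each of these sets accounts for at most
one admissible choice of $S_i$. Hence the sub-tuple has at most
$2^{k2^k}$ such completions. By~\eqref{eq:freenonfull}, this
contribution tends to $0$.

\smallskip\noindent{\it The complement of $\mathcal Z$.} Without using
$\mathcal Z$, the same choice of $I$, Lemma~\ref{le:comb}
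and~\eqref{eq:free} give
\begin{equation*}
  \E X\leq\cL\,\Big(2^{2^k}\sum_{l\leq\varepsilon L}\binom Ll\Big)^k.
\end{equation*}
The variable $X$ does not depend on $\varepsilon$, which can be taken
arbitrarily small. Hence $\E X\leq e^{o(L)}$. This holds for every
$k$, $\iota$ and $(J_i)$. So every fixed moment of the number of
points in a bounded interval is at most $e^{o(L)}$, and so is $\E
X^2$. By the Cauchy--Schwarz inequality and (b),
\begin{equation*}
  \E(X\car_{\mathcal Z^c})\leq e^{o(L)-c_2L/2}\to0.
\end{equation*}
This proves~\eqref{eq:goal} and Proposition~\ref{pro:two}.\qed

\section{Appendix}
\subsection{A volume bound}
Here, $\R^r$ carries the supremum norm, and matrices carry the
associated operator norm.
\begin{Le}
  \label{le:volume}
  Let $\Psi:\R^r\to\R^r$ be $C^1$, and let $K,\sigma>0$ and
  $0<\varrho\leq1$. Let $\mathcal B$ be the set of $v\in[-W,W]^r$ such
  that $\|\Psi(v)\|\leq\sigma$, $\|\Psi'(v)^{-1}\|\leq K$, and
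  $\|\Psi'(v')-\Psi'(v)\|\leq1/(2K)$ whenever $\|v'-v\|\leq\varrho$.
  Then $|\mathcal B|\leq(CK\sigma/\varrho)^r$, where $C$ depends only
  on $W$.
\end{Le}
\begin{proof}
  If $v,v'\in\mathcal B$ and $\|v-v'\|\leq\varrho$, then
  \begin{equation*}
    \|v-v'\|/(2K)\leq\|\Psi(v)-\Psi(v')\|\leq2\sigma.
  \end{equation*}
  So a cube of side $\varrho$ meets $\mathcal B$ in a set of volume at
  most $(4K\sigma)^r$. Now cover $[-W,W]^r$ by $(C/\varrho)^r$ such
  cubes.
\end{proof}

\subsection{The proof of Lemma~\ref{le:LLT}}
For every potential in $[-W,W]^L$,
\begin{equation}
  \label{eq:cov}
  \sum_j(s+tE_j)^2=2(L-1)t^2+\sum_x(s+tV_x)^2\asymp L(s^2+t^2).
\end{equation}
This proves the assertion on the covariance. The characteristic
function $\phi(s,t)$ of $(|S|,\cE_S(V))$ under $\mathsf B$ satisfies
\begin{equation*}
  |\phi(s,t)|\leq\Lambda_V(s,t):=
  \exp\Big(-\kappa^2\sum_j\big(1-\cos(s+tE_j(V))\big)\Big).
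\end{equation*}
Put $t_0=1/(W+2)$, and let $\mathcal V_L$ be the set of potentials
such that
\begin{equation}
  \label{eq:nonres}
  \int_{t_0\leq|t|\leq\eta^{-2}}\int_{-\pi}^\pi
  \Lambda_V(s,t)\,ds\,dt\leq L^{-2}.
\end{equation}

We first estimate the probability of $\mathcal V_L$ under the original
law. Fix $(s,t)$ in the domain of integration, and let $\mathcal
T_\alpha=\{E;\ \operatorname{dist}(s+tE,2\pi\Z)\geq\alpha\}$. The set
$[-W-2,W+2]\setminus\mathcal T_{2\alpha}$ has measure at most
$C\alpha$. Take $\lfloor\sqrt L\rfloor$ disjoint blocks of
$\lfloor\sqrt L\rfloor$ sites, and consider the restriction of $h$ to
one of them. For $\alpha$ small and fixed, (W) and (Loc) show that,
with probability at least $1/2$,
\begin{itemize}
\item the spectral measure at the central site gives mass at least
  $1/2$ to $\mathcal T_{2\alpha}$;
\item the correlator $Q$ of the block, between the center and each
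  end, is at most $e^{-c\sqrt L}$.
\end{itemize}
Such a block has a normalized eigenvector $\varphi$, with eigenvalue
$E\in\mathcal T_{2\alpha}$, whose square at the center is at least
$1/(2\sqrt L)$. Its values at the ends are then at most $e^{-c'\sqrt
  L}$. Extending $\varphi$ by zero, we get
\begin{equation*}
  \|\car_{\R\setminus\mathcal T_\alpha}(h)\varphi\|
  \leq\frac{|t|}\alpha\,\|(h-E)\varphi\|\leq\frac12.
\end{equation*}
The blocks are independent, and these vectors are orthonormal. Hence,
outside an event of probability $e^{-c\sqrt L}$, one has
$\tr\car_{\mathcal T_\alpha}(h)\geq c\sqrt L$. It follows that
$\E\,\Lambda_{V^0}(s,t)\leq e^{-c\sqrt L}$ for some $c>0$. Integration
in $(s,t)$ and Markov's inequality give the bound on
$\P(V^0\notin\mathcal V_L)$.

Now let $\Theta$ be continuous and integrable, with compactly
supported Fourier transform $\hat\Theta$. By Fourier inversion,
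\begin{equation*}
  \sum_{S\in\cS}\mathsf B(S)\,\Theta\Big(\frac{\cE_S(V)-e}\omega\Big)
  =\frac\omega{4\pi^2}\int_\R\int_{-\pi}^\pi
  \hat\Theta(\omega t)\,\phi(s,t)\exp(-isn-ite)\,ds\,dt.
\end{equation*}
Since $\omega\geq\zeta$, only $|t|\leq\eta^{-2}$ contributes.
By~\eqref{eq:nonres}, the region $|t|\geq t_0$ contributes
$O(\omega/L^2)$. For $|t|\leq t_0$, one has $|s+tE_j|\leq\pi+1$,
so~\eqref{eq:cov} gives $|\phi|\leq e^{-cL(s^2+t^2)}$.

For $(s,t)=O(L^{-1/2})$, a Taylor expansion shows that $\phi$ differs
by $o(1)$ from the Gaussian characteristic function with the same mean
and covariance. Replacing $V$ by $V^0$ changes these by $O(L\eta)$. By
dominated convergence, the sum above is
$\omega\hat\Theta(0)\mathcal N(e)+o(\omega/L)$.

The function $\car_{[-1,1]}$ lies between two such functions $\Theta$
whose integrals are arbitrarily close to $2$. Moreover, $\mathcal
N(e)\geq c/L$ for $|e-m|\leq M\sqrt L$. Hence the set counted
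in~\eqref{eq:LLT} has $\mathsf B$-measure $(1+o(1))2\omega\mathcal
N(e)$. Each of its elements has weight $(1+o(1))\varpi(e)$, which
gives~\eqref{eq:LLT}. The same computation in the single variable $s$
gives the asymptotics of $\mathsf B(\cS)$.\qed

\begin{thebibliography}{99}
\bibitem{ANSS} H.~Abdul-Rahman, B.~Nachtergaele, R.~Sims and G.~Stolz.
  Localization properties of the disordered XY spin chain. {\em Ann.
    Phys. (Berlin)} 529 (2017), 1600280.
\bibitem{AS} H.~Abdul-Rahman and G.~Stolz. A uniform area law for the
  entanglement of eigenstates in the disordered XY chain. {\em J.
    Math. Phys.} 56 (2015), 121901.
\bibitem{AW} M.~Aizenman and S.~Warzel. {\em Random operators}. Amer.
  Math. Soc., 2015.
\bibitem{BT} M.~V. Berry and M.~Tabor. Level clustering in the regular
  spectrum. {\em Proc. Roy. Soc. London A} 356 (1977), 375--394.
\bibitem{BCMN} C.~Borgs, J.~Chayes, S.~Mertens and C.~Nair. Proof of
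  the local REM conjecture for number partitioning I. {\em Random
    Structures Algorithms} 34 (2009), 217--240.
\bibitem{BK} A.~Bovier and I.~Kurkova. Local energy statistics in
  disordered systems: a proof of the local REM conjecture. {\em Comm.
    Math. Phys.} 263 (2006), 513--533.
\bibitem{BG} Yu.~Brudnyi and M.~Ganzburg. On an extremal problem for
  polynomials in $n$ variables. {\em Math. USSR Izv.} 7 (1973),
  345--356.
\bibitem{CMM} F.~D. Cunden, A.~Maltsev and F.~Mezzadri. Density and
  spacings for the energy levels of quadratic Fermi operators. {\em J.
    Math. Phys.} 58 (2017), 061902.
\bibitem{FZ} J.~Fan and G.~Zou. Poisson statistics of one-dimensional
  random band matrices. arXiv:2609.23389.
\bibitem{FKS} S.~Fishman, Y.~Krivolapov and A.~Soffer. Perturbation
  theory for the nonlinear Schr\"odinger equation with a random
  potential. {\em Nonlinearity} 22 (2009), 2861--2887.
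\bibitem{GK} F.~Germinet and F.~Klopp. Spectral statistics for random
  Schr\"odinger operators in the localized regime. {\em J. Eur. Math.
    Soc.} 16 (2014), 1967--2031.
\bibitem{HSS} E.~Hamza, R.~Sims and G.~Stolz. Dynamical localization
  in disordered quantum spin systems. {\em Comm. Math. Phys.} 315
  (2012), 215--239.
\bibitem{Han} Y.~Han. Poisson statistics for one-dimensional
  Anderson--Bernoulli Schr\"odinger operators. arXiv:2610.21268.
\bibitem{Im} J.~Z. Imbrie. On many-body localization for quantum spin
  chains. {\em J. Stat. Phys.} 163 (2016), 998--1048.
\bibitem{Kl2} F.~Klopp. Decorrelation estimates for the eigenlevels of
  the discrete Anderson model in the localized regime. {\em Comm.
    Math. Phys.} 303 (2011), 233--260.
\bibitem{Kl} F.~Klopp. Inverse tunneling estimates and applications to
  the study of spectral statistics of random operators on the real
  line. {\em J. Reine Angew. Math.} 690 (2014), 79--113.
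\bibitem{KS} H.~Kunz and B.~Souillard. Sur le spectre des op\'erateurs
  aux diff\'erences finies al\'eatoires. {\em Comm. Math. Phys.} 78
  (1980), 201--246.
\bibitem{LSM} E.~Lieb, T.~Schultz and D.~Mattis. Two soluble models of
  an antiferromagnetic chain. {\em Ann. Physics} 16 (1961), 407--466.
\bibitem{Mi} N.~Minami. Local fluctuation of the spectrum of a
  multidimensional Anderson tight binding model. {\em Comm. Math.
    Phys.} 177 (1996), 709--725.
\bibitem{Mo} S.~A. Molchanov. The local structure of the spectrum of
  the one-dimensional Schr\"odinger operator. {\em Comm. Math. Phys.}
  78 (1981), 429--446.
\bibitem{OH} V.~Oganesyan and D.~A. Huse. Localization of interacting
  fermions at high temperature. {\em Phys. Rev. B} 75 (2007), 155111.
\bibitem{Te} G.~Teschl. {\em Jacobi operators and completely
    integrable nonlinear lattices}. Amer. Math. Soc., 2000.
\end{thebibliography}
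\end{document}
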